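# Exact first-order equation of state and stability of a single component Fermi gas near a narrow $p$-wave resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy of a single component Fermi gas near a narrow $p$-wave Feshbach resonance by proving matching upper and lower bounds for the two-channel Hamiltonian. The result holds in the thermodynamic limit and contains all terms of order $k_FR\ln k_FR$ and $k_FR$, where $R$ is the effective range. It consists of the $p_x+ip_y$ pairing energy and a fluctuation energy that mean-field theory omits. No uniform condensate is assumed. Where atoms and molecules coexist, the inverse compressibility is positive and is given in closed form. The unstable window predicted by the lowest order constrained variational method is therefore not a universal property of the resonance. We also obtain the two $p$-wave contacts.

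## Introduction

Pairing in the $p$-wave channel has been studied for decades in connection with superfluid helium-3 [1]. In spin-polarized atomic gases this interaction can be tuned by a Feshbach resonance [2]. Two-body scattering near the resonance is described by a scattering volume $v$ and an effective range $R$. The conjugate thermodynamic quantities, the two $p$-wave contacts, have been introduced [3] and measured [4].

The ground state of the resonant gas is less well understood. Liu and Zhang [5] applied the lowest order constrained variational (LOCV) method to a square well. They found a negative compressibility when the resonance energy lies between $1.1E_F$ and $1.625E_F$, and argued that this window is universal for $k_FR\ll1$. The method has no error estimate, and they noted that higher orders might change the conclusion.

The two-channel model has mainly been treated in mean-field theory [6–8]. It gives an ideal atom-molecule mixture at leading order and selects the $p_x+ip_y$ state among uniform condensates. Fluctuations were estimated there to be of order $k_FR$. They have been included approximately in the normal state [9] and in two dimensions, where they can destabilize the gas [10]. Their size matters, because the inverse compressibility of the ideal mixture is zero, so that its sign is decided by the corrections. Away from resonance there are perturbative and Monte Carlo results [11], and a rigorous expansion for repulsive potentials [12]. BCS theory is known to be exact for the reduced BCS Hamiltonian [13], which keeps only pairs of zero total momentum. We know of no rigorous first-order equation of state for the resonant $p$-wave gas.

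Here we derive one, keeping all molecular modes. We obtain the complete first-order energy with a bound on the remainder, and show that no spatially varying condensate lowers it at this order. The compressibility and the contacts then follow from convexity. The theorem concerns the weak-coupling limit of the two-channel model. It does not cover strong resonances, where trimers form [14].

## Model and method

The square well of ref. [5], with depth $v_0$ and width $w$, has no thermodynamic ground state. Indeed, $N$ fermions confined to a cube of diagonal $w$ have energy at most $CN^{5/3}/w^2-v_0N(N-1)/2$. We therefore use the standard two-channel Hamiltonian [6–8,14]. With $\hbar=M=1$, in a periodic cube of volume $V$,

$$
H=\sum_p\frac{p^2}{2}a_p^\dagger a_p+\sum_q\Big(\nu+\frac{q^2}{4}\Big)\mathbf b_q^\dagger\cdot\mathbf b_q+H_g,\qquad
H_g=\frac{g}{2\sqrt V}\sum_{p,p'}\big(\mathbf k\cdot\mathbf b_q^\dagger\,a_{p'}a_p+\text{h.c.}\big).\tag{1}
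$$

The atoms $a_p$ are spinless fermions and the molecules $\mathbf b_q$ are three-component bosons. For a pair of momenta we always write $\mathbf q=\mathbf p+\mathbf p'$ and $\mathbf k=(\mathbf p-\mathbf p')/2$, and we restrict sums to $k<\Lambda$. The number $\hat N=N_a+2N_b$ is conserved.

Let $e(n)$ be the least energy per volume among states with $\langle\hat N\rangle=nV$, in the limit $V\to\infty$ at fixed $g$. It is convex in $n$. Our bounds hold along every sequence of volumes, and terms $o(V)$ are dropped without comment.

We trade $g$ and $\nu$ for $R$ and $E_r$:

$$
R=\frac{g^2}{24\pi},\qquad \nu=E_r-\Sigma(E_r),\qquad \Sigma(E)=\frac{2R}{\pi}\,\mathrm P\!\!\int_0^\Lambda\frac{k^4\,dk}{E-k^2}.\tag{2}
$$

The next section identifies them as the effective range and the resonance energy. We put $n=k_F^3/6\pi^2$ and $E_F=k_F^2/2$, and let $g\to0$ at fixed $k_F<\Lambda$ and $E_r<\Lambda^2$.

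The unit of length is of order $1/k_F$. Constants $C$ are independent of $g$ and $V$. We write $A\lesssim B$ for $A\le C|\ln g|^CB$, and $\tilde O(B)$ for a quantity whose modulus is $\lesssim B$. We use four small scales,

$$
\epsilon=g^{1/10},\qquad \eta=\epsilon^2,\qquad \theta=\epsilon^6,\qquad Q=\epsilon^8 .
$$

Take a chemical potential $\mu=k_0^2/2$, with $k_0$ in a compact subset of $(0,\Lambda)$ and $k_0^2\le E_r$. Define $n_0=k_0^3/6\pi^2$, $\Omega_F=-k_0^5/30\pi^2$ and

$$
\delta=\nu-k_0^2+\Sigma(k_0^2)=(E_r-k_0^2)\,[1+O(g^2)],
$$

$$
G(m)=m\delta-\frac{Rk_0^3}{\pi}\,m\Big[\ln\frac{k_0^2}{3\pi Rm}-\frac83\Big],\qquad
\Omega_2=-\frac{g^2}{2}\int_{p,p'<k_0}\frac{d^3p\,d^3p'}{(2\pi)^6}\frac{k^2}{E_r-k^2}.\tag{3}
$$

$G$ is the mean-field energy of a $p_x+ip_y$ condensate of density $m$ [6,8]. $\Omega_2$ comes from the virtual conversion of two atoms of the Fermi sea into a molecule of nonzero momentum.

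**Proposition.**

(i) *If $\delta\ge(Rk_0^3/\pi)\ln(1/R)-CR$, then*

$$
(H-\mu\hat N)/V\ \ge\ \Omega_F+\Omega_2+\min_{m\ge0}G(m)-\tilde O(\epsilon g^2).
$$

(ii) *For $0\le m\le C$ there is a state with*

$$
\langle H-\mu\hat N\rangle/V\le\Omega_F+\Omega_2+G(m)+\tilde O(\epsilon g^2).
$$

*Its density is continuous in $m$ and equals $n_0+2m+O(g)$. For $m=0$ the density is $n_0$.*

The rest of this section proves the proposition.

### Preliminaries

Let $\xi_p=p^2/2-\mu$ and $\omega_q=\nu-k_0^2+q^2/4$. Let $F$ be the Fermi ball $p\le k_0$, and $S$ the shell $|\xi_p|\le\eta$. Put $c_p=a_p^\dagger$ on $F$ and $c_p=a_p$ elsewhere. Then

$$
H-\mu\hat N=V\Omega_F+\sum_p|\xi_p|c_p^\dagger c_p+\sum_q\omega_q\mathbf b_q^\dagger\cdot\mathbf b_q+H_g .
$$

A pair or a molecule is *soft* if $q\le Q$, and *hard* otherwise. Let $\mathcal A$ be the set of hard ordered pairs with both momenta in $F\setminus S$. On $\mathcal A$,

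$$
D_{pp'}\equiv\omega_q+|\xi_p|+|\xi_{p'}|=\nu-k^2=(E_r-k^2)[1+O(g^2/\eta)].
$$

On $F\times F$ we have $E_r-k^2\ge|\xi_p|+|\xi_{p'}|$, so the pairs outside $\mathcal A$ contribute $\tilde O(\eta g^2)$ to $\Omega_2$. Hence

$$
-\frac{g^2}{2V^2}\sum_{\mathcal A}\frac{k^2}{D_{pp'}}=\Omega_2+\tilde O(\eta g^2).\tag{4}
$$

**Lemma 1.** *Let $\phi_{pp'}$ vanish outside $\mathcal A$. On $\mathcal A$ let it equal $k_\alpha f_1(p)f_2(p')f_3(q)$ with bounded $f_i$, possibly divided by $\omega_q+E_p+E_{p'}$ with $E_p\ge\eta$. For fermion operators $d_p$, any component $b_q$ of $\mathbf b_q$, and any state $\psi$,*

$$
\frac1V\sum_q\Big\|\sum_{p+p'=q}\phi_{pp'}d_pd_{p'}\psi\Big\|^2\le\frac{C}{\eta^2}\langle N_d\rangle,\qquad
\frac1V\sum_p\Big\|\sum_{p'}\phi_{pp'}d_{p'}b_q\psi\Big\|^2\le\frac{C}{\eta^2}\langle N_b\rangle .
$$

*Proof.* Write the denominator as $\int_0^\infty dt\,e^{-t(\omega_q+E_p+E_{p'})}$, noting that $\omega_q>0$ for hard $q$. Then $\phi$ is a superposition, of total weight at most $C/\eta$, of products of bounded functions of $p$, $p'$ and $q$. For one such product, Plancherel's identity bounds the left sides by $C\int d^3x\,\|d(x)d'(x)\psi\|^2$ and $C\int d^3x\,\|d(x)b(x)\psi\|^2$. Here $d(x)$, $d'(x)$ and $b(x)$ are fields with bounded Fourier multipliers. The field $d(x)$ contains only momenta in $F$, so $\|d(x)\|\le C$. The triangle inequality completes the proof. ∎

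### Reduction to the Fermi surface

We complete squares and bound the fermionic remainders by anticommutators, a technique used for other Fermi gases in ref. [15]. The coupling of each pair is shared among the atom $p$, the atom $p'$ and the molecule, with weights $s_{pp'}+s_{p'p}+\sigma_{pp'}=1$:

- (a) On $\mathcal A$: $s_{pp'}=|\xi_p|/D_{pp'}$ and $\sigma_{pp'}=\omega_q/D_{pp'}$.
- (b) For other pairs with $p,p'\notin S$ on the same side of the Fermi surface: $s_{pp'}=|\xi_p|/(|\xi_p|+|\xi_{p'}|)$.
- (c) For $p\in F\setminus S$ and $p'\notin F\cup S$: $s_{pp'}=1$.
- (d) For $p\notin S$ and $p'\in S$: $s_{pp'}=1$.
- (e) For hard pairs in $S$: $s_{pp'}=1/2$.

The soft pairs in $S$ are left untouched, and their part of $H_g$ is called $H_g^S$. Then

$$
H_g=H_g^S+\sum_p(c_p^\dagger Y_p+\text{h.c.})+\sum_q(\mathbf b_q^\dagger\cdot\mathbf Z_q+\text{h.c.}),\qquad
\mathbf Z_q=\frac{g}{2\sqrt V}\sum_{p+p'=q}\sigma_{pp'}\mathbf k\,c_{p'}^\dagger c_p^\dagger .
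$$

Here $Y_p=gV^{-1/2}\sum_{p'}s_{pp'}\mathbf k\cdot\mathbf b_q\,a_{p'}^\dagger$ for $p\notin F$, and $Y_p=-gV^{-1/2}\sum_{p'}s_{pp'}\mathbf k\cdot\mathbf b_q^\dagger\,a_{p'}$ for $p\in F$.

Put $t_p=(1-\epsilon)|\xi_p|$ outside $S$ and $t_p=\epsilon(|\xi_p|+g)$ in $S$. Completing the square and using $Y^\dagger Y\le\{Y^\dagger,Y\}$ gives

$$
t_pc_p^\dagger c_p+c_p^\dagger Y_p+Y_p^\dagger c_p\ge-\frac{g^2}{Vt_p}\sum_{p'}s_{pp'}^2\Big[(\mathbf k\cdot\mathbf b_q^\dagger)(\mathbf k\cdot\mathbf b_q)+k^2a_{p'}^\dagger a_{p'}\Big].\tag{5}
$$

The pairs with a given $q$ are disjoint, so $[\mathbf Z_q^\dagger,\mathbf Z_q]$ is bounded by its vacuum value. For hard $q$ this gives

$$
(1-\epsilon)\omega_q\mathbf b_q^\dagger\cdot\mathbf b_q+(\mathbf b_q^\dagger\cdot\mathbf Z_q+\text{h.c.})\ge-\frac{1}{(1-\epsilon)\omega_q}\Big[\frac{g^2}{2V}\sum_{p+p'=q}\sigma_{pp'}^2k^2+\mathbf Z_q\cdot\mathbf Z_q^\dagger\Big].\tag{6}
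$$

We sum these inequalities and sort the terms on the right. We use repeatedly that $V^{-1}\sum_p t_p^{-1}$, over any ball of radius $2\Lambda$, is $\lesssim1$ outside $S$ and $\lesssim1/\epsilon$ in $S$.

*Constants.* For $p'\in F$ we use $a_{p'}^\dagger a_{p'}\le1$. Class (a) in eqs. (5) and (6) then gives

$$
-\frac{g^2}{2V(1-\epsilon)}\sum_{\mathcal A}\frac{k^2(|\xi_p|+|\xi_{p'}|+\omega_q)}{D_{pp'}^2}=V[\Omega_2+\tilde O(\epsilon g^2)].
$$

Classes (b), (d) and (e) give $\tilde O(g^2Q^3)$, $\tilde O(g^2\eta)$ and $\tilde O(g^2\eta/\epsilon)$ per volume. Class (c) gives no constant.

*Atomic terms.* The terms of eq. (5) with $p'\notin F$ cost $\lesssim(g^2/\epsilon)N_c$. By Lemma 1, the last term of eq. (6) costs at most $Cg^2\eta^{-2}N_c$. Together with the part $\epsilon g$ of $t_p$, the total is at most $2\epsilon gN_c$. Let $K_S$ and $K'$ be the sums of $|\xi_p|c_p^\dagger c_p$ inside and outside $S$. Then

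$$
N_c\le CgV+K_S/g+K'/\eta .
$$

The unused kinetic energy $(1-\epsilon)K_S+\epsilon K'$ thus absorbs these terms and leaves at least $(1-3\epsilon)K_S-C\epsilon g^2V$.

*Molecular terms.* For hard $q$, the coefficient of the molecular term in eq. (5), summed over $p$, is $\lesssim g^2/\epsilon$. It is absorbed by the unused energy $\epsilon\omega_q\ge\epsilon Q^2/4$.

For soft $q$ only classes (b) and (d) occur. In class (d), $p$ lies within $CQ$ of the edge of $S$, so this class contributes $\tilde O(g^2Q/\eta)$. In class (b), $\xi_p$ and $\xi_{p'}$ equal $\xi_k+O(Q)$. Up to $\tilde O(\epsilon g^2)$, the coefficient is therefore the unit matrix times

$$
\frac{2R}{\pi}\int_{k<\Lambda,\ |\xi_k|>\eta}\frac{k^4\,dk}{|k^2-k_0^2|}=-\Sigma(k_0^2)+\frac{2Rk_0^3}{\pi}\Big[\ln\frac{2k_0^2}{\eta}-\frac83\Big]+\tilde O(\eta g^2).\tag{7}
$$

Dropping $q^2/4$ for the soft molecules, we arrive at

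$$
H-\mu\hat N\ge V[\Omega_F+\Omega_2-\tilde O(\epsilon g^2)]+H_S,\qquad
H_S=(1-3\epsilon)K_S+\delta_S\sum_{q\le Q}\mathbf b_q^\dagger\cdot\mathbf b_q+H_g^S,\tag{8}
$$

$$
\delta_S=\delta-\frac{2Rk_0^3}{\pi}\Big[\ln\frac{2k_0^2}{\eta}-\frac83\Big]-\tilde O(\epsilon g^2).
$$

The hypothesis of part (i) makes $\delta_S$ positive.

### Arbitrary pairing fields

We write $H_S$ as an integral over coherent states of the soft molecules [16]. This replaces $\mathbf b_q$ by a complex vector $\mathbf z_q$, and $b^\dagger b$ by $|z|^2-1$ for each mode. Define

$$
\boldsymbol\Delta(x)=\sum_{q\le Q}\boldsymbol\Delta_qe^{i\mathbf q\cdot\mathbf x},\qquad \boldsymbol\Delta_q=g\,\mathbf z_q/\sqrt V,
$$

and let $\bar\Delta^2$ be the spatial average of $|\boldsymbol\Delta|^2$. Diagonalizing the remaining quadratic fermion Hamiltonian gives

$$
\frac{H_S}{V}\ge\inf_{\boldsymbol\Delta}\Big\{\frac{\delta_S\bar\Delta^2}{g^2}-\frac{\mathrm{Tr}(|\mathcal H|-|\mathcal H_0|)}{4V}\Big\}-CQ^3,\qquad
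\mathcal H=\begin{pmatrix}\xi'&W\\W^\dagger&-\xi'\end{pmatrix}.\tag{9}
$$

The matrices are indexed by $S$, with $\xi'=(1-3\epsilon)\xi$ and $W_{pp'}=\frac12(\mathbf p+\mathbf p')\cdot\boldsymbol\Delta_{p-p'}$. The matrix $\mathcal H_0$ has $W=0$.

The field may have any amplitude and texture. We bound the trace by a local expression involving

$$
f(x)=\int_0^Q\big(\sqrt{\lambda^2+x^2}-\lambda\big)d\lambda+\frac{x^2}{2}\ln\frac\eta Q .
$$

Direct calculation shows that $f(x)/x^2$ decreases, that $0\le f'(x)\lesssim x+g$, and that

$$
f(x)\le f_0(x)+\frac{x^4}{16Q^2},\qquad f_0(x)=\frac{x^2}{2}\Big[\ln\frac{2\eta}{x}+\frac12\Big].\tag{10}
$$

We first treat motion along a straight line. The reduction to such lines, and the use of their determinants, go back to ref. [17].

**Lemma 2.** *Let $\Delta(s)$ be a smooth complex function on a circle of length $\ell$, and let $\beta>0$ be of order one. Put*

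$$
\mathcal D(t)=\begin{pmatrix}\beta(t-i\partial_s)&\Delta\\ \Delta^*&-\beta(t-i\partial_s)\end{pmatrix},\qquad
A(t)=\sum_\pm\langle\pm|\,|\mathcal D(t)|\,|\pm\rangle-2\beta|t|,
$$

*where $|\pm\rangle$ are the two normalized constant basis spinors. Then $A\ge0$ and, with a bar denoting the average over the circle,*

$$
\int_{\beta|t|\le\eta}A(t)\,dt\le\frac4\beta\,\overline{f(|\Delta|)}+\tilde O(Q/\eta)\,\overline{|\Delta|^2}.
$$

*Proof.* Put $h=\beta t$ and $u^2=\overline{|\Delta|^2}$. In the state $|\pm\rangle$ the spectral measure of $\mathcal D$ has mean $\pm h$ and variance $u^2$. Hence $A\ge0$. Also

$$
A=\frac1\pi\int_0^\infty A_\lambda\,d\lambda,\qquad A_\lambda=\sum_\pm\Big\langle\pm\Big|\ln\frac{\mathcal D^2+\lambda^2}{h^2+\lambda^2}\Big|\pm\Big\rangle .
$$

Jensen's inequality gives $A_\lambda\le2u^2/(h^2+\lambda^2)$. The frequencies $\lambda>Q$ therefore contribute at most $(2u^2/\beta)[\ln(\eta/Q)+Q/\eta]$ to the integral over $t$.

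For $\lambda<Q$ we extend the integral to all $t$. If $|h|\ge\lambda$, then for all real $x$

$$
\ln\frac{x^2+\lambda^2}{h^2+\lambda^2}\ge\frac{2h(x-h)}{h^2+\lambda^2}-C\ln\Big(2+\frac{|h|}{\lambda}\Big)\frac{(x-h)^2}{h^2}.
$$

For $|x-h|\le|h|/2$ this is Taylor's formula. Otherwise it follows from $x^2\ge0$. Thus $A_\lambda\ge-Cu^2h^{-2}\ln(2+|h|/\lambda)$, and the extension to $|h|>\eta$ costs $\tilde O(Q/\eta)u^2$.

Shifts of $t$ by multiples of $2\pi/\ell$ generate the plane-wave basis, so

$$
\int_{\mathbb R}A_\lambda\,dt=\int_0^{2\pi/\ell}\mathrm{Tr}\big[\ln(\mathcal D^2+\lambda^2)-\ln(\mathcal D_0^2+\lambda^2)\big]dt,
$$

where $\mathcal D_0$ has $\Delta=0$. Let $T$ be the transfer matrix over one period of the equation $\mathcal D(0)\psi=i\lambda\psi$, that is, of

$$
\beta\psi'=\begin{pmatrix}-\lambda&-i\Delta\\ i\Delta^*&\lambda\end{pmatrix}\psi .\tag{11}
$$

By the Gelfand–Yaglom determinant formula [18], the trace equals

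$$
2\ln\left|\frac{\mathrm{tr}\,T-2\cos t\ell}{2\cosh(\lambda\ell/\beta)-2\cos t\ell}\right| .
$$

The eigenvalues of $T$ are $\rho$ and $1/\rho$, with $|\rho|\ge1$. The average of $\ln|\rho+\rho^{-1}-2\cos\varphi|$ over $\varphi$ is $\ln|\rho|$.

The matrix in eq. (11) is Hermitian with norm $\sqrt{\lambda^2+|\Delta|^2}$, so $\ln|\rho|\le\beta^{-1}\int_0^\ell\sqrt{\lambda^2+|\Delta|^2}\,ds$. Consequently

$$
\int_{\mathbb R}A_\lambda\,dt=\frac{4\pi}{\ell}\Big(\ln|\rho|-\frac{\lambda\ell}{\beta}\Big)\le\frac{4\pi}{\beta}\Big(\overline{\sqrt{\lambda^2+|\Delta|^2}}-\lambda\Big).
$$

Integrating over $\lambda<Q$ proves the lemma. ∎

**Lemma 3.** *Let $\langle\cdot\rangle_{x,\hat n}$ denote the average over positions and directions. Uniformly in the field,*

$$
\frac{\mathrm{Tr}(|\mathcal H|-|\mathcal H_0|)}{4V}\le\frac{k_0}{2\pi^2}\big\langle f(k_0|\hat{\mathbf n}\cdot\boldsymbol\Delta(x)|)\big\rangle_{x,\hat n}+\tilde O(\epsilon)(\bar\Delta^2+g^2).
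$$

*Proof.* Divide the unit sphere into cells of diameter at most $\theta$ and solid angles $\alpha_j$, with total boundary length at most $C/\theta$. In each cell choose a unit vector $\mathbf n_j$ parallel to an integer vector. Let $S_j$ be the part of $S$ with directions in cell $j$.

For $p\in S_j$ and $0\le\tau\le\theta^2$, put

$$
\beta=(1-5\epsilon)k_0,\qquad h_p=\beta(\mathbf n_j\cdot\mathbf p-k_0+\tau),\qquad r_p=\xi_p'-h_p=2\epsilon\xi_p+O(\eta|\xi_p|+\theta^2).
$$

Write $\mathcal H=\bigoplus_j\mathcal X_j+\mathcal Y$. The block $\mathcal X_j$ is indexed by $S_j$, has diagonal entries $\pm h_p$, and has pairing kernel $k_0\mathbf n_j\cdot\boldsymbol\Delta_{p-p'}$. Then $\mathrm{Tr}|\mathcal H|\le\sum_j\mathrm{Tr}|\mathcal X_j|+\mathrm{Tr}|\mathcal Y|$.

For $|\xi_p|\ge C\theta^2/\epsilon$, both $h_p$ and $r_p$ have the sign of $\xi_p$, and $|r_p|\ge\epsilon|\xi_p|$. Hence

$$
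\sum_p(|h_p|+|r_p|-|\xi_p'|)\le CV\theta^4/\epsilon\le CV\epsilon g^2 .
$$

Next we bound $\mathrm{Tr}|\mathcal Y|$ by the sum of the norms of its columns. The off-diagonal part of column $p$ has norm $w_p\le C\eta\bar\Delta$, unless the direction of $p$ is within $CQ$ of a cell boundary. Such directions form a fraction at most $CQ/\theta=C\epsilon^2$, and for them $w_p\le C\bar\Delta$. We bound $\sqrt{r_p^2+w_p^2}-|r_p|$ by $w_p^2/2|r_p|$ for $|\xi_p|\ge g$, and by $w_p$ otherwise. This gives

$$
\mathrm{Tr}|\mathcal Y|-2\sum_p|r_p|\lesssim\epsilon V(\bar\Delta^2+g^2).
$$

Finally, $\mathcal X_j=P\mathcal DP$, where $P$ projects on $S_j$ and $\mathcal D$ is the Dirac operator along $\mathbf n_j$ with gap $k_0\mathbf n_j\cdot\boldsymbol\Delta(x)$. Since $\mathrm{Tr}|P\mathcal DP|\le\mathrm{Tr}\,P|\mathcal D|P$,

$$
\mathrm{Tr}|\mathcal X_j|-2\sum_{p\in S_j}|h_p|\le\sum_{p\in S_j}A_j(h_p/\beta).
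$$

The periodic cube is a union of closed lines parallel to $\mathbf n_j$, and $A_j$ is the average over these lines of the function in Lemma 2.

Now average over $\tau$. For large $V$ the points $h_p/\beta$ then have density at most $(1+C\eta)Vk_0^2\alpha_j/(2\pi)^3$, and they satisfy $|h_p|\le\eta$. Since $A_j\ge0$, Lemma 2 applies. It gives the claim with the directions $\mathbf n_j$, weights $\alpha_j/4\pi$, and an extra factor $1+O(\epsilon)$. Because $f'(x)\lesssim x+g$, removing this factor and passing to the continuous angular average costs $\tilde O(\epsilon)(\bar\Delta^2+g^2)$. ∎

The infimum in eq. (9) can now be taken point by point. Write $\boldsymbol\Delta=g\sqrt m\,\mathbf e$ with $|\mathbf e|=1$. After a rotation and a change of phase,

$$
|\hat{\mathbf n}\cdot\mathbf e|^2=s\,n_x^2+(1-s)\,n_y^2,\qquad 0\le s\le1 .
$$

The angular average of $|\hat{\mathbf n}\cdot\mathbf e|^2\ln|\hat{\mathbf n}\cdot\mathbf e|^2$ is convex in $s$ and symmetric under $s\to1-s$. Its minimum, $(\ln2-5/3)/3$, is thus attained at $\mathbf e=(1,i,0)/\sqrt2$, the axial state of ref. [19]. Therefore

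$$
\frac{k_0}{2\pi^2}\langle f_0(k_0|\hat{\mathbf n}\cdot\boldsymbol\Delta|)\rangle_{\hat n}\le\frac{2Rk_0^3m}{\pi}\Big[\ln\frac{\sqrt2\,\eta}{k_0g\sqrt m}+\frac43\Big],\tag{12}
$$

with equality for the axial state.

By eqs. (8), (10) and (12), the local energy is at least $G(m)-\tilde O(\epsilon g^2)m$ for $m\le m_1$, where $m_1$ is any constant. Under the hypothesis of part (i), this is positive at $m=m_1$ if $m_1$ is large. The local energy stays positive for larger $m$ because $f(x)/x^2$ decreases. Since $Q^3\le\epsilon g^2$, part (i) follows.

### The trial state

Put $\mathbf b_0$ in the coherent state of amplitude $\sqrt{Vm}\,(1,i,0)/\sqrt2$. The resulting BCS Hamiltonian has a gap $\Delta_p$ and spectrum $E_p=(\xi_p^2+|\Delta_p|^2)^{1/2}$. It is diagonalized by $a_p=v_pd_p^\dagger+u_pd_{-p}$, with $v_p>0$ on $F$.

To find its ground state energy, split the momentum integral at the edge of $S$, expand to second order in $\Delta_p$ outside $S$, and use eqs. (7) and (12). The result is $V[\Omega_F+G(m)+\tilde O(\eta g^2)]$.

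We dress this state by a unitary transformation, in the spirit of ref. [20]. Define

$$
\mathbf U_q=\frac{g}{2\sqrt V}\sum_{\substack{(p,p')\in\mathcal A\\p+p'=q}}v_pv_{p'}\,\mathbf k\,d_{p'}^\dagger d_p^\dagger ,
$$

and let $\mathbf T_q$ be the same sum with each term divided by $\omega_q+E_p+E_{p'}$. Put

$$
H_0=\sum_pE_pd_p^\dagger d_p+\sum_{q\ne0}\omega_q\mathbf b_q^\dagger\cdot\mathbf b_q,\qquad
H_1=\sum_q(\mathbf b_q^\dagger\cdot\mathbf U_q+\text{h.c.}),\qquad
X=\sum_q(\mathbf T_q^\dagger\cdot\mathbf b_q-\text{h.c.}).
$$

Let $\psi_s=e^{sX}\psi_0$, where $\psi_0$ is the BCS state with no other molecules. Our trial state is $\psi_1$.

Let $N_b'$ count the molecules with $q\neq0$. In $\psi_s$ only hard molecules and quasiparticles in $F\setminus S$ are excited, and $N_d=2N_b'$. So $H_1$ is the only part of the $q\ne0$ coupling with a nonzero expectation. Since $[H_0,X]=-H_1$,

$$
\langle H_0+H_1\rangle_1=\langle H_1\rangle_1-\int_0^1\langle H_1\rangle_s\,ds=\int_0^1s\,\langle[H_1,X]\rangle_s\,ds ,
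$$

$$
[H_1,X]=-\sum_q\mathbf U_q^\dagger\cdot\mathbf T_q-\sum_{q\alpha,q'\alpha'}b_{q'\alpha'}^\dagger b_{q\alpha}\,[U_{q\alpha}^\dagger,T_{q'\alpha'}]+\text{h.c.}
$$

We normal order the fermions. On $F\setminus S$, both $v_p$ and $E_p/|\xi_p|$ are $1+O(g^2/\eta^2)$. By eq. (4), the constant term is then $2V[\Omega_2+\tilde O(\eta g^2)]$.

The other terms have the forms $d^\dagger d$, $b^\dagger b$, $d^\dagger d^\dagger dd$ and $b^\dagger d^\dagger d\,b$. The first two are diagonal in momentum, with coefficients at most $Cg^2/\eta$. The last two are bounded by Cauchy–Schwarz and the two estimates of Lemma 1. Their total is at most $Cg^2\eta^{-2}\langle N_b'\rangle_s$.

Lemma 1 also gives

$$
\frac{d}{ds}\langle N_b'\rangle_s\le\langle N_b'\rangle_s+\sum_q\langle\mathbf T_q^\dagger\cdot\mathbf T_q\rangle_s\le C\langle N_b'\rangle_s+Cg^2\eta^{-2}V .
$$

Hence $\langle N_b'\rangle_s\le Cg^2\eta^{-2}V$, and the nonconstant terms are $O(g^3V)$. This proves the energy bound.

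The density is $n_0+2m+O(g)$ because $V^{-1}\sum_p|v_p|^2=n_0+O(g)$. For $m=0$ the operator $X$ conserves $\hat N$. This completes part (ii). ∎

## $p$-wave scattering of two atoms

In vacuum the molecular self-energy at energy $k^2$ is $\Sigma(k^2)-iRk^3$. The phase shift is therefore given exactly by

$$
k^3\cot\delta_1=-\frac{k^2-\nu-\Sigma(k^2)}{R}.\tag{13}
$$

For $E_r>0$ it passes through $\pi/2$ at $k^2=E_r$. For $E_r<0$ there is a dimer of energy exactly $E_r$.

At small $k$, eq. (13) becomes $-1/v-k^2/R_{\rm eff}+O(k^4/\Lambda)$, with $1/R_{\rm eff}=1/R+2\Lambda/\pi$. Thus $R$ is the effective range up to a relative correction $O(\Lambda R)$. On the BCS side,

$$
E_r=-R_{\rm eff}/v+O(RE_r^2/\Lambda),
$$

so $E_r$ plays the role of $-E_b$ in ref. [5]. In the terminology of ref. [14], our limit is that of a narrow and weak resonance.

## Energy

Define

$$
\gamma=k_FR,\qquad y=\sqrt{\frac{E_r}{2E_F}},\qquad \mathcal L=\ln\frac{4\pi y^2}{\gamma(1-y^3)} .
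$$

For two momenta drawn uniformly from the Fermi ball, $s=k/k_0$ has probability density $12s^2(2-3s+s^3)$. Hence $\Omega_2=-12\pi Rn_0^2\,J(E_r/k_0^2)$, where

$$
\begin{aligned}
J(x)&=12\int_0^1\frac{s^4(2-3s+s^3)}{x-s^2}\,ds\\
&=-1-9x-6x^2+24x^{3/2}\operatorname{artanh}x^{-1/2}+6x^2(x-3)\ln\frac{x}{x-1}.
\end{aligned}
$$

In particular $J(1)=8(3\ln2-2)$, and $J(x)-J(1)=O((x-1)\ln(x-1))$ as $x\to1$.

**Theorem.** *As $\gamma\to0$, the ground state energy per particle of the Hamiltonian (1) is*

$$
\frac{E}{NE_F}=O(\gamma^{26/25})+
\begin{cases}
\dfrac{E_r}{2E_F}, & E_r\le0,\\[3mm]
y^2-\dfrac25y^5-\dfrac\gamma\pi\Big[y^3(1-y^3)\Big(\mathcal L-\dfrac83\Big)+32(3\ln2-2)\,y^6\Big], & 0<E_r<2E_F,\\[3mm]
\dfrac35-\dfrac{4\gamma}{\pi}J(y^2), & E_r\ge2E_F .
\end{cases}\tag{14}
$$

*The remainder is uniform for $(k_F,E_r)$ in compact subsets of each of the three regions, subject to $0<k_F<\Lambda$ and $E_r<\Lambda^2$.*

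*Proof.* It suffices to reach an error $\tilde O(\epsilon g^2)=\tilde O(\gamma^{21/20})$. For every $\mu$ we have $e(n)\ge\mu n+V^{-1}\inf\mathrm{spec}(H-\mu\hat N)$.

*The case $0<E_r<2E_F$.* Put $n_B=n(1-y^3)/2$. Choose $k_0$ so that the convex function $G$ is minimal at $m=n_B$, that is,

$$
\delta=\frac{Rk_0^3}{\pi}\Big[\ln\frac{k_0^2}{3\pi Rn_B}-\frac{11}{3}\Big].
$$

By continuity there is a solution with $0<E_r-k_0^2=\tilde O(g^2)$, and it satisfies the hypothesis of part (i). In part (ii), some $m=n_B+O(g)$ gives density $n$, and then $G(m)=G(n_B)+O(g^4)$. The two bounds yield

$$
e=\Omega_F+\mu n+G(n_B)+\Omega_2+\tilde O(\epsilon g^2).
$$

The combination $\Omega_F+\mu n+n_B(E_r-k_0^2)$ is stationary at $k_0^2=E_r$. We may therefore set $k_0^2=E_r$ throughout, with error $\tilde O(g^4)$:

$$
e=\frac{nE_r}{2}-\frac{E_r^{5/2}}{30\pi^2}-\frac{RE_r^{3/2}}{\pi}n_B\Big[\ln\frac{E_r}{3\pi Rn_B}-\frac83\Big]-\frac{J(1)RE_r^3}{3\pi^3}+\tilde O(\epsilon g^2).\tag{15}
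$$

This is the second line of eq. (14).

*The case $E_r\ge2E_F$.* For the upper bound use part (ii) with $k_0=k_F$ and $m=0$. For the lower bound use part (i) with $k_0^2=k_F^2-g^{3/2}$. Then $\delta/R\ge g^{-1/2}$, so $\min G$ is exponentially small. The shift of $k_0$ changes $\Omega_F+\mu n+\Omega_2$ by $\tilde O(g^3)$.

*The case $E_r\le0$.* Take $2\mu=E_r-C_1\epsilon g^2$, so that all $\xi_p$ are positive. Apply eq. (5) to all pairs, with the weights of class (b) and $t_p=(1-\epsilon)\xi_p$. Since $\xi_p+\xi_{p'}\ge k^2-E_r$, the molecular coefficient is at most $-\Sigma(E_r)/(1-\epsilon)$. For large $C_1$ this is less than $\nu-2\mu$. The atomic terms leave

$$
\sum_p(\epsilon\xi_p-Cg^2)a_p^\dagger a_p\ge-Cg^2(g^2/\epsilon)^{3/2}V .
$$

Hence $e\ge nE_r/2-C\epsilon g^2$.

For the upper bound take the undressed BCS state with $2\mu=E_r$. By eq. (2),

$$
\frac{\langle H-\mu\hat N\rangle}{V}=\frac12\int\frac{d^3p}{(2\pi)^3}\Big[\frac{|\Delta_p|^2}{2\xi_p}-E_p+\xi_p\Big]\le\int\frac{d^3p}{(2\pi)^3}\frac{|\Delta_p|^4}{16\,\xi_p^3}\le Cg^4 .
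$$

Its density is $2m+O(g^2)$, which can be adjusted to $n$. ∎

The cutoff $\Lambda$ appears in none of the explicit terms. The terms of order $\gamma^0$ describe the ideal mixture, and the term containing $\mathcal L$ is the mean-field pairing energy [6,8].

The remaining term lies beyond mean field. It equals about $-0.81\gamma y^6$ in the mixed region, and it is the entire first-order correction at $E_r=2E_F$.

As a check, $J(x)\simeq3/(10x)$ for large $x$. The last line of eq. (14) then reduces to $3/5+6k_F^3v/5\pi$, the known weak-interaction result [11,12].

## Compressibility

Derivatives of the energy are controlled by the following elementary fact. Suppose that $u$ is convex or concave, and that $|u-u_0|\le a$ and $|u_0''|\le b$ near a point. Comparison with chords of length $h=2\sqrt{a/b}$ shows that both one-sided derivatives satisfy

$$
|u'-u_0'|\le2\sqrt{ab}.\tag{16}
$$

Fix $E_r>0$ and vary $n$ in the mixed region. Only the third term of eq. (15) is nonlinear in $n$, and its second derivative is $RE_r^{3/2}/4\pi n_B=O(\gamma)$. Equation (16) therefore gives the true chemical potential $\mu=de/dn$ as

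$$
\frac{\mu}{E_F}=y^2-\frac{\gamma}{\pi}\,y^3\Big(\mathcal L-\frac{11}{3}\Big)+O(\gamma^{51/50}).\tag{17}
$$

We define $1/\kappa=n^2[\mu(n+h)-\mu(n-h)]/2h$ over the shrinking interval $h=\gamma^{1/100}n$. For the ideal Fermi gas $1/\kappa_0=2\pi^2n^2/k_F$. From eq. (17),

$$
\frac{\kappa_0}{\kappa}=\frac{3k_FR}{2\pi}\,\frac{y^3}{1-y^3}\,\big[1+O(\gamma^{1/100})\big],\qquad 0<E_r<2E_F .\tag{18}
$$

The same argument gives $\kappa_0/\kappa\to1$ for $E_r>2E_F$. For $E_r<0$ the inverse compressibility is smaller than the order we resolve. We have not optimized the error exponents.

In the exact equation of state, a mechanical instability would appear as phase separation, that is, as an interval of densities with constant $\mu$. By eq. (17), any such interval within a compact part of the mixed region has relative width $O(\gamma^{1/50})$.

The LOCV window $1.1<E_r/E_F<1.625$ spans a factor of about $1.8$ in density, so it is excluded for the Hamiltonian (1) at small $\gamma$. Across this window eq. (18) gives positive values of $\kappa_0/\kappa$, from about $0.33\gamma$ to $1.3\gamma$. The gas is very soft there, because added particles go mainly into the condensate, but it is stable. The instability of ref. [5] is thus not a universal consequence of the parameters $v$ and $R$.

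## $p$-wave contact

We sum the contacts over the three angular momentum projections and define them by [3,5]

$$
C_v=-2\frac{\partial E}{\partial v^{-1}}\Big|_R,\qquad C_R=-2\frac{\partial E}{\partial R^{-1}}\Big|_v ,
$$

with $v$ taken as $-R/E_r$. Equivalently,

$$
C_v=2R\frac{\partial E}{\partial E_r},\qquad C_R-E_rC_v=2R^2\frac{\partial E}{\partial R}.
$$

The Hamiltonian is linear in $\nu$ and $g$. The energy is therefore concave in them, and differentiable almost everywhere. We apply eq. (16) to the explicit part of eq. (14).

- In the variable $\nu$, the second derivative is $O(1)$, and it is $O(\gamma)$ for $y>1$. The errors in $\partial e/\partial\nu$ are $O(\gamma^{1/2})$ and $o(\gamma)$, respectively.
- Under relative changes of $g$, the second derivative is $\tilde O(\gamma)$. The error in $g\,\partial e/\partial g$ is $o(\gamma)$.

Since $R\,\partial\nu/\partial R=O(\gamma)$, these accuracies survive the change of variables in eq. (2). Up to a relative error $o(1)$,

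$$
\frac{C_v}{NR}=
\begin{cases}
1, & E_r<0,\\
1-y^3, & 0<E_r<2E_F,\\
-\dfrac{4\gamma}{\pi}J'(y^2), & E_r>2E_F,
\end{cases}\tag{19}
$$

and up to an additive error $o(\gamma)$,

$$
\frac{C_R-E_rC_v}{NRE_F}=-\frac{2\gamma}{\pi}\times
\begin{cases}
0, & E_r<0,\\
y^3(1-y^3)\big(\mathcal L-\tfrac{11}{3}\big)+32(3\ln2-2)\,y^6, & 0<E_r<2E_F,\\
4J(y^2), & E_r>2E_F.
\end{cases}\tag{20}
$$

In the mixed region the leading behavior is $C_R=NRE_r(1-y^3)$. Its maximum lies at $E_r=2(2/5)^{2/3}E_F\approx1.09E_F$, compared with about $1.2E_F$ in the LOCV calculation. The combination in eq. (20) vanishes for the ideal mixture, so it isolates the pairing and fluctuation energies.

## Summary

We have proved the zero-temperature equation of state of the $p$-wave two-channel model through first order in $k_FR$, eq. (14). The uniform $p_x+ip_y$ state, dressed by virtual molecules, attains the ground state energy to this order. The compressibility in the mixed region is positive and is given by eq. (18), and the contacts are given by eqs. (19) and (20).

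The proof requires $\Lambda R\to0$ as well as $k_FR\to0$. For strong resonances, which include single-channel potentials, the gas can decay into trimers [14]. Atom-dimer and dimer-dimer scattering are then expected to contribute at first order too. A rigorous treatment of that metastable branch remains open.
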